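\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{defn*}{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bN}{\mathbf{N}}

\title{Strong spectral stability for $F$-free graphs\\ with high chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zou, Li and Peng determined the maximum spectral radius of a $C_{2\ell+1}$-free graph with chromatic number at least $k$, for $k\le 2\ell$. They proposed the same problem for every color-critical graph $F$ and every $k$. We determine the structure of the extremal graphs in this generality. If $\chi(F)=r+1$ and the order $n$ is large, then the extremal graphs come from a finite list of fixed graphs by blowing up $r$ vertices almost equally, and the list depends only on $F$, $k$ and $n \bmod r$. The maximum spectral radius is $(1-1/r)n-\sigma(F,k)+O(1/n)$, where $\sigma(F,k)$ is the minimum of an explicit quadratic cost. Both statements follow from a sharp stability theorem: a graph within $t/n$ of the maximum has all but $O(t+1)$ of its vertices in $r$ classes of twins.

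The second part of this paper compares spectral extremal graphs with edge extremal graphs. When $\chi(F)=3$, we show for every $k$ that the spectral extremal graphs miss the maximum number of edges by only $O(1)$. This error cannot be removed, since the two families are disjoint for books.

The constant $\sigma(F,k)$ is of Ramsey type, and we do not give a closed formula for it in general.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $e(G)$, $\delta(G)$, $\chi(G)$ and $\lambda(G)$ for the size, minimum degree, chromatic number and adjacency spectral radius of $G$. A graph is \emph{color-critical} if the deletion of some edge lowers its chromatic number. Cliques, odd cycles and books are examples. Throughout the paper,
\[ F \text{ is color-critical},\qquad \chi(F)=r+1\ge 3,\qquad \alpha:=1-\frac1r . \]

Among $F$-free graphs of large order $n$, the Tur\'an graph $T_{n,r}$ has the most edges, by Simonovits \cite{Sim68}, and the largest spectral radius, by Nikiforov \cite{Nik09}. Its chromatic number is only $r$, so one may ask what a higher chromatic number costs. For $k\ge r+1$, let $\ex(n,F,k)$ and $\spex(n,F,k)$ be the maximum size and the maximum spectral radius of an $n$-vertex $F$-free graph $G$ with $\chi(G)\ge k$. Let $\EX(n,F,k)$ and $\SPEX(n,F,k)$ be the corresponding sets of extremal graphs.

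\subsection{$F$-free graphs with high chromatic number}

The edge problem goes back to Erd\H{o}s. In 1974, Simonovits \cite{Sim74} gave a general answer by showing that some extremal graph consists of a bounded part together with many symmetric pieces.

The spectral problem has been solved in particular cases. For $k=r+1$, Lin, Ning and Wu \cite{LNW} treated the triangle, Li and Peng \cite{LP} treated cliques, and longer odd cycles were treated in \cite{GLZ,ZZ}. Zhu and Lin \cite{ZL} recently settled $F=K_3$ with $k=4$. The first result for a range of chromatic numbers is the following. Here $T_{n-k+1,2}\circ K_k$ is obtained by gluing a vertex of $K_k$ to a vertex in a smallest part of $T_{n-k+1,2}$.

\begin{theorem}[Zou, Li and Peng \cite{ZLP}]\label{thm-ZLP}
If $\ell\ge2$, $3\le k\le 2\ell$ and $n\ge 712\ell$, then $T_{n-k+1,2}\circ K_k$ is the only member of $\SPEX(n,C_{2\ell+1},k)$.
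\end{theorem}

This graph is also edge extremal. The concluding remarks of \cite{ZLP} raise the following problem.

\begin{problem}[See \cite{ZLP}]\label{prob}
Describe $\SPEX(n,F,k)$ for every color-critical graph $F$ and every $k\ge r+1$. Is it contained in $\EX(n,F,k)$?
\end{problem}

To state our answer, we need a definition.

\begin{defn*}
A \emph{frame} is a graph $K$ with $r$ distinguished, pairwise adjacent vertices $u_1,\dots,u_r$, called its \emph{roots}. The \emph{expansion} $K[n_1,\dots,n_r]$ is obtained by replacing each $u_i$ with an independent set of $n_i\ge1$ copies of $u_i$. For a non-root $v$, let $j(v)$ be the number of roots adjacent to $v$. The \emph{cost} of $K$ is
\[ \sigma(K):=\frac1{r(r-1)}\sum_{v\text{ non-root}}\big((r-1)^2-j(v)^2\big). \]
A frame $K$ is \emph{admissible} if $\chi(K)\ge k$ and all its expansions are $F$-free. Let $\sigma(F,k)$ be the minimum cost of an admissible frame. An admissible frame with this cost is \emph{optimal}.
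\end{defn*}

Section \ref{sec-pre} shows that the minimum exists. Our first main result holds for every $F$ and every $k$.

\begin{theorem}\label{thm-main}
Fix a color-critical graph $F$ with $\chi(F)=r+1\ge3$ and an integer $k\ge r+1$. Then
\[ \spex(n,F,k)=\alpha n-\sigma(F,k)+O(1/n). \]
Moreover, for each $\rho\in\{0,\dots,r-1\}$ there is a finite list of tuples $(K,a_1,\dots,a_r)$, where $K$ is an optimal frame and the $a_i$ are integers, with the following property. For all large $m$, the members of $\SPEX(rm+\rho,F,k)$ are precisely the graphs $K[m+a_1,\dots,m+a_r]$ given by the list.
\end{theorem}

For example, the frame in Theorem \ref{thm-ZLP} consists of the edge $u_1u_2$ and a copy of $K_k$, joined by one edge. Its cost is $(k-1)/2$.

One should not expect a closed formula for $\sigma(F,k)$. Let $N_F(k)$ be the least order of an $F$-free graph with chromatic number at least $k$. The next result ties the problem to this Ramsey-type function, and it allows $k$ to grow with $n$.

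\begin{theorem}\label{thm-allk}
If $F$ is connected, then there are $c>0$ and $n_0$, depending only on $F$, such that for all $k\ge r+1$ and all $n\ge\max\{n_0,N_F(k)\}$,
\[ c\,N_F(k-r)\le \alpha n-\spex(n,F,k)\le N_F(k)+1 . \]
\end{theorem}

For cliques, Mycielski's construction gives $N_F(k)\le 3N_F(k-1)$, so the two bounds have the same order. In particular, \cite{AKS,Kim} give $\spex(n,K_3,k)=n/2-\Theta(k^2\log k)$ throughout this range.

\subsection{Strong spectral stability}

Theorem \ref{thm-main} comes from our second main result, which describes all nearly extremal graphs.

\begin{theorem}\label{thm-stab}
For every $F$ and $k\ge r+1$ there are $C,\eta>0$ such that the following holds for large $n$ and all $0\le t\le\eta n$. Let $G$ be an $n$-vertex $F$-free graph with $\chi(G)\ge k$ and
\[ \lambda(G)\ge \alpha n-\sigma(F,k)-\frac tn . \]
Then $G=K[n_1,\dots,n_r]$ for an optimal frame $K$, where $|V(K)|\le C(t+1)$ and $|n_i-n/r|\le C(t+1)$ for all $i$. Moreover, $\lambda(G)\le\alpha n-\sigma(F,k)+C/n$.
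\end{theorem}

The linear bound on $|V(K)|$ is best possible, as one sees by deleting disjoint edges between the root classes of an extremal graph. The edge analogue is false: $\EX(n,K_3,3)$ contains blow-ups of $C_5$ with three classes of linear size.

For odd cycles, \cite{RWWY,ZLP} bound the number of vertices whose deletion makes a nearly extremal graph bipartite. We obtain a spectral statement of this type for every $F$.

\begin{theorem}\label{thm-delete}
Fix $h>0$. If $n$ is large, then every $n$-vertex $F$-free graph $G$ with $\lambda(G)\ge\alpha n-h$ can be made $r$-partite by deleting at most $\frac{r(r-1)}{2r-3}\,h$ vertices. The coefficient is best possible for $F=K_{r+1}$.
\end{theorem}

\subsection{Spectral extremal graphs and edge extremal graphs}

We turn to the second part of Problem \ref{prob}. Fang and Lin \cite{FL} asked this question for $k=r+1$, and Wu and Lu \cite{WL} gave a counterexample with $\chi(F)=5$. For $3$-chromatic $F$, we show that the answer is positive up to a bounded error.

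Let $r=2$ and put $g:=2\sigma(F,k)$. In an optimal frame exactly $g$ non-roots have no adjacent root, and the remaining vertices form a bipartite graph (see Section \ref{sec-pre}). Let $\mu(K)$ be the number of non-adjacent pairs between its two sides, and let $\mu$ be the minimum of $\mu(K)$ over all optimal frames.

\begin{theorem}\label{thm-three}
Let $\chi(F)=3$ and $k\ge3$. Then
\[ \spex(n,F,k)^2=\left\lfloor\frac{(n-g)^2}4\right\rfloor-2\mu+O(1/n). \]
For large $n$, every $G\in\SPEX(n,F,k)$ has $g$ vertices of bounded degree whose deletion leaves $T_{n-g,2}$ minus exactly $\mu$ edges. Furthermore, $e(G)\ge\ex(n,F,k)-O(1)$.
\end{theorem}

Books and theta graphs were suggested in \cite{ZLP} as test cases. The book $B_q$ consists of $q$ triangles sharing an edge, and it shows that the error term is needed.

\begin{theorem}\label{thm-book}
If $5\le k\le q-1$ and $n$ is large, then every $G\in\SPEX(n,B_q,k)$ satisfies
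\[ e(G)\le\ex(n,B_q,k)-(2k-8). \]
In particular, $\SPEX(n,B_q,k)\cap\EX(n,B_q,k)=\emptyset$.
\end{theorem}

In contrast, many theta graphs behave like odd cycles. The next result applies whenever one of the three paths is long and differs in parity from the other two.

\begin{theorem}\label{thm-thread}
Let $k\ge3$ and let $F$ be $2$-connected and non-bipartite. Suppose that $F$ has a path of length at least $k+2$ whose inner vertices have degree $2$, and that deleting these inner vertices leaves a bipartite graph. Then $\SPEX(n,F,k)=\{T_{n-k+1,2}\circ K_k\}$ for large $n$.
\end{theorem}

\paragraph{Our approach.}
The natural tool is symmetrization, in the tradition of Zykov and Simonovits \cite{Sim74}. The obstacle is that it may lower the chromatic number, and that the condition $\chi(G)\ge k$ need not be witnessed by a bounded subgraph. We therefore use two graphs.

The first is obtained by \emph{adding} roots to $G$. It contains $G$, and for suitable neighborhoods of the roots it is an admissible frame, so its cost is at least $\sigma(F,k)$. The second is obtained by \emph{replacing} almost all vertices of $G$ with copies of these roots. It has the same cost and no smaller spectral radius, and we never need to know its chromatic number. The neighborhoods are found by a branching argument related to the sunflower method of Erd\H{o}s and Rado.

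Finally, the cost is strictly concave in the integers $j(v)$. This shows that every replacement that changes a neighborhood gains $\Omega(1/n)$, which gives stability.

\paragraph{More related background.}
Without a chromatic condition, Wang, Kang and Xue \cite{WKX} proved that spectral extremal graphs are edge extremal whenever the edge extremal graphs are Tur\'an graphs with $O(1)$ added edges. Zhang \cite{Zhang} obtained spectral structure theorems modeled on those of Simonovits, also without a chromatic condition.

\paragraph{Organization.}
Section \ref{sec-pre} collects preliminaries, and Section \ref{sec-lem} contains the key lemmas. Section \ref{sec-main} proves Theorems \ref{thm-main}--\ref{thm-delete}, and Section \ref{sec-edge} proves Theorems \ref{thm-three}--\ref{thm-thread}. Two eigenvalue computations are deferred to Appendix \ref{app}.

\paragraph{Notation.}
We put $f:=|V(F)|$ and write $A(G)$ for the adjacency matrix. A \emph{Perron vector} is a non-negative unit eigenvector for $\lambda(G)$. For a vector $\bm x$ and a vertex set $S$, let $x(S):=\sum_{v\in S}x_v$. Implicit constants may depend on the fixed parameters, but never on $n$ or $t$.

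\section{Preliminaries}\label{sec-pre}

We use three known results.

\begin{lemma}[See \cite{Nik09}]\label{lem-Nik}
If $n$ is large, then every $n$-vertex $F$-free graph $G$ has $\lambda(G)\le\alpha n$.
\end{lemma}

\begin{lemma}[See \cite{ES73}]\label{lem-ES}
There is $\varepsilon=\varepsilon(F)\in(0,0.01]$ such that, for large $n$, every $n$-vertex $F$-free graph $G$ with $\delta(G)\ge(\alpha-\varepsilon)n$ is $r$-partite.
\end{lemma}

\begin{lemma}[See \cite{Nik02}]\label{lem-edge}
If $G$ is $K_{r+1}$-free, then $\lambda(G)^2\le2\alpha\,e(G)$.
\end{lemma}

We fix this $\varepsilon$ from now on.

Let $K$ be a frame whose expansions are $F$-free. As $F$ is color-critical, it embeds in any large complete $r$-partite graph with one added edge. Hence $j(v)\le r-1$ for every non-root $v$. Call $v$ \emph{exceptional} if $j(v)\le r-2$. The \emph{$i$th class} of $K$ consists of $u_i$ and the non-roots adjacent to all roots except $u_i$. For the same reason as before, each class is independent. Thus deleting the exceptional vertices leaves an $r$-partite graph. Only exceptional vertices contribute to $\sigma(K)$, and each contributes at least $\frac{2r-3}{r(r-1)}$.

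Admissible frames exist. Take the disjoint union of $K_r$ and a graph of girth greater than $f$ and chromatic number at least $k$, which exists by \cite{Erd59}. Their costs are non-negative multiples of $\frac1{r(r-1)}$, so $\sigma(F,k)$ is well defined.

For counting edges, we also put
\[ \tau(K):=\frac1r\sum_{v\text{ non-root}}\big(r-1-j(v)\big), \]
and we let $\tau(F,k)$ be its minimum over all admissible frames.

\begin{lemma}\label{lem-exp}
Fix $b$. Let $K$ be any frame with at most $b$ non-roots, and let $H=K[n_1,\dots,n_r]$ have large order $n$. Suppose that $\Delta:=\max_i|n_i-\frac1r\sum_jn_j|\le b\sqrt n$. Then the following hold, with constants depending only on $r$ and $b$.
\begin{itemize}
\item[\rm(a)] $\lambda(H)=\alpha n-\sigma(K)-\Theta(\Delta^2/n)+O((1+\Delta)/n)$.
\item[\rm(b)] $e(H)=\alpha n^2/2-\tau(K)n-\Theta(\Delta^2)+O(1+\Delta)$.
\item[\rm(c)] The second largest eigenvalue of $H$ is at most $O(\sqrt n)$. The Perron vector $\bm y$ of $H$ satisfies $\sqrt n\,y_w=\frac{j(w)}{r-1}+o(1)$ for every non-root $w$.
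\end{itemize}
\end{lemma}

\begin{lemma}\label{lem-two}
Let $r=2$, and let $K$ be a fixed frame whose expansions are $F$-free. Let $H$ be an $n$-vertex expansion whose two classes have sizes $a,b=n/2+O(1)$. Then $\lambda(H)^2=ab-2\mu(K)+O(1/n)$.
\end{lemma}

Both lemmas are proved in Appendix \ref{app}.

\section{Some crucial lemmas}\label{sec-lem}

\subsection{A large $r$-partite subgraph}

Given disjoint sets $V_1,\dots,V_r\subseteq V(G)$, write $V_{-i}:=\bigcup_{j\ne i}V_j$. For $v\in V_i$, let $M(v):=V_{-i}\setminus N(v)$ be its set of \emph{missing neighbors}. The next proof uses the vertex-deletion argument of Nikiforov \cite{Nik08}.

\begin{lemma}\label{lem-part}
Let $n$ be large in terms of $F$, and let $0\le h\le\varepsilon n/10$. Let $G$ be an $n$-vertex $F$-free graph with $\lambda(G)\ge\alpha n-h$. Then $V(G)$ has a partition $X,V_1,\dots,V_r$ with $|X|\le4h/\varepsilon$ and all $V_i$ independent, such that, with $n':=n-|X|$,
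\[ \delta(G-X)\ge(\alpha-\varepsilon)n'\qquad\text{and}\qquad \sum_{v\notin X}|M(v)|+\sum_{i=1}^r\Big(|V_i|-\frac{n'}r\Big)^2\le2hn . \]
\end{lemma}

\begin{proof}
Consider an $F$-free graph of order $m\ge n/2$, with spectral radius $\lambda\ge\alpha m-h$ and minimum degree $\delta<(\alpha-\varepsilon)m$. Let $u$ be a vertex with the least Perron entry $z$. We show that deleting $u$ lowers the spectral radius by at most $\alpha-\varepsilon/4$.

This is clear if $z=0$, so let $z>0$. The eigenvalue equation at a vertex of degree $\delta$ and the Cauchy--Schwarz inequality give $\lambda^2z^2\le\delta(1-(m-\delta)z^2)$. As $\lambda-\delta\ge\varepsilon m-h\ge0.8\varepsilon m$, we get
\[ z^{-2}\ge m+\frac{\lambda^2-\delta^2}{\delta}\ge m+2(\lambda-\delta)\ge(1+\varepsilon)m+1 . \]
Restrict the Perron vector to the remaining vertices. By the Rayleigh quotient and Lemma \ref{lem-Nik}, the loss is at most
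\[ \frac{\lambda z^2}{1-z^2}\le\frac{\alpha}{1+\varepsilon}\le\alpha-\frac\varepsilon4 . \]

Starting from $G$, repeat this step while the current order $m$ and minimum degree $\delta$ satisfy $\delta<(\alpha-\varepsilon)m$. After $i$ steps the spectral radius is at least $\alpha(n-i)-h+i\varepsilon/4$. Lemma \ref{lem-Nik} therefore forces the process to stop after at most $4h/\varepsilon\le0.4n$ steps.

Let $X$ be the set of deleted vertices. By Lemma \ref{lem-ES}, $G-X$ has an $r$-partition $V_1,\dots,V_r$. Since $\lambda(G-X)\ge\alpha n'-h$, Lemma \ref{lem-edge} gives $2e(G-X)\ge\alpha n'^2-2hn$. It remains to note that
\[ 2e(G-X)=\alpha n'^2-\sum_i(|V_i|-n'/r)^2-\sum_{v\notin X}|M(v)| . \qedhere \]
\end{proof}

For the rest of this section, fix a constant $h>0$. Let $G$ be an $F$-free graph of large order $n$ with $\lambda(G)\ge\alpha n-h$, and take the partition from Lemma \ref{lem-part}. Then
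\[ |X|=O(1),\qquad |V_i|=n/r+O(\sqrt n),\qquad |M(v)|\le2\varepsilon n\quad\text{for all }v\notin X. \]

Call a vector $\bm x$ \emph{moderate} if $0\le x_v\le3/\sqrt n$ for all $v$, and $x_v\ge1/(6\sqrt n)$ for all $v\notin X$. The constant unit vector is moderate.

\begin{lemma}\label{lem-mod}
A Perron vector $\bm x$ of $G$ is moderate.
\end{lemma}

\begin{proof}
We have $\lambda:=\lambda(G)\ge0.48n$ and $x(V(G))\le\sqrt n$. Hence $x_v\le\sqrt n/\lambda\le3/\sqrt n$ for all $v$.

Every edge has an end outside $V_i$, so $\lambda\le2x(V(G)\setminus V_i)\,x(V(G))$. Thus $x(V(G)\setminus V_i)\ge0.24\sqrt n$. For $v\in V_i$, it follows that
\[ nx_v\ge\lambda x_v=x(N(v))\ge0.24\sqrt n-\frac{3(|X|+2\varepsilon n)}{\sqrt n}\ge\frac{\sqrt n}6 . \qedhere \]
\end{proof}

\subsection{Repeatable patterns}

Put $d_0:=\lceil8rh\rceil$ and $d:=36(|X|+d_0)+12$. A vertex $v\notin X$ is \emph{light} if $|M(v)|\le d$, and \emph{heavy} otherwise.

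\begin{defn}
An \emph{$i$-pattern} is a pair $(T,P)$ with $T\subseteq X$, $P\subseteq V_{-i}$ and $|P|\le d$. It is \emph{repeatable} if, for every $S\subseteq V(G)\setminus P$ with $|S|\le f+rd$, some vertex $v\in V_i\setminus S$ satisfies $N(v)\cap X=T$ and $M(v)\cap S=\emptyset$.
\end{defn}

\begin{lemma}\label{lem-W}
There is a set $W\supseteq X$ with $|W|=O(1)$ and the following property. For every light vertex $v\in V_i\setminus W$, there is a repeatable $i$-pattern $(T,P)$ with $T=N(v)\cap X$ and $P\subseteq M(v)\cap W$.
\end{lemma}

\begin{proof}
For each $i$-pattern that is not repeatable, fix a set $S_i(T,P)$ showing this. Build a family $\mathcal P_i$ as follows. Start with all patterns $(T,\emptyset)$. Whenever $(T,P)\in\mathcal P_i$ is not repeatable and $|P|<d$, add $(T,P\cup\{s\})$ for every $s\in S_i(T,P)\cap V_{-i}$.

This process has depth at most $d$ and branches in at most $f+rd$ ways at each step, so $|\mathcal P_i|=O(1)$. Let $W$ be the union of $X$ and the sets $S_i(T,P)$, over all $i$ and all non-repeatable $(T,P)\in\mathcal P_i$. Every pattern in $\mathcal P_i$ has $P\subseteq W$.

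Let $v\in V_i\setminus W$ be light, and put $T:=N(v)\cap X$. Take a maximal $P\subseteq M(v)$ with $(T,P)\in\mathcal P_i$. Suppose that $(T,P)$ is not repeatable. Since $v\notin S_i(T,P)$, there is $s\in M(v)\cap S_i(T,P)$, and $s\notin P$. Then $|P|<|M(v)|\le d$, so $(T,P\cup\{s\})\in\mathcal P_i$. This contradicts the choice of $P$.
\end{proof}

Fix such a set $W$, and put $U_i:=V_i\setminus W$. The \emph{trace} of an $i$-pattern $(T,P)$ with $P\subseteq W$ is the set
\[ T\cup\big((W\cap V_{-i})\setminus P\big). \]
Let $\cN_i$ be the set of traces of the repeatable $i$-patterns with $P\subseteq W$. At most $n/(4r)$ vertices have more than $d_0$ missing neighbors. Hence $U_i$ contains a vertex with at most $d_0$ missing neighbors, and Lemma \ref{lem-W} gives
\begin{equation}\label{eq-large}
\text{some }N\in\cN_i\text{ with }|(W\setminus V_i)\setminus N|\le|X|+d_0 .
\end{equation}

For $\bN=(N_1,\dots,N_r)\in\cN_1\times\dots\times\cN_r$, we define two frames, each with new roots $u_1,\dots,u_r$.
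\begin{itemize}
\item The frame $K_\bN$ is obtained from $G[W]$ by joining $u_i$ to $N_i$.
\item The frame $\widehat K_\bN$ is obtained from $G$ by joining $u_i$ to $N_i\cup\bigcup_{j\ne i}U_j$.
\end{itemize}
Every vertex of $U_i$ has $j(v)=r-1$ in $\widehat K_\bN$. So the two frames have the same value of $\sigma$ and the same value of $\tau$.

\begin{lemma}\label{lem-free}
All expansions of $\widehat K_\bN$ are $F$-free. Consequently, if $\chi(G)\ge k$, then $\sigma(K_\bN)\ge\sigma(F,k)$ and $\tau(K_\bN)\ge\tau(F,k)$.
\end{lemma}

\begin{proof}
Let $N_i$ be the trace of the repeatable pattern $(T_i,P_i)$. The neighbors of $u_i$ in $V(G)$ then form the set $T_i\cup(V_{-i}\setminus P_i)$.

Suppose that an expansion contains $F$, and choose a copy $F'$ that uses as few root copies as possible. Since $G$ is $F$-free, $F'$ uses a copy $z$ of some $u_i$. Put
\[ S:=\big((V(F')\cap V(G))\cup P_1\cup\dots\cup P_r\big)\setminus P_i . \]
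Then $|S|\le f+rd$, so some $v\in V_i\setminus S$ has $N(v)\cap X=T_i$ and $M(v)\cap S=\emptyset$. As $V_i\cap P_i=\emptyset$, the vertex $v$ lies neither in $F'$ nor in any $P_j$.

Let $z'$ be a neighbor of $z$ in $F'$. There are three possibilities.
\begin{itemize}
\item If $z'$ is a copy of $u_j$, then $j\ne i$, and $z'$ is adjacent to $v$ because $v\in V_{-j}\setminus P_j$.
\item If $z'\in T_i$, then $z'\in N(v)$.
\item If $z'\in V_{-i}\setminus P_i$, then $z'\in S$, so $z'\notin M(v)$ and again $z'\in N(v)$.
\end{itemize}
We may therefore replace $z$ with $v$, a contradiction.

Finally, $G\subseteq\widehat K_\bN$. So $\widehat K_\bN$ is admissible when $\chi(G)\ge k$.
\end{proof}

\subsection{Symmetrization}

Let $\bm x$ be moderate. For each $i$, choose $N_i\in\cN_i$ with $x(N_i)$ maximum. Let $H$ be the expansion of $K_\bN$ on the vertex set $V(G)$ in which the copies of $u_i$ are the vertices of $U_i$. Lemma \ref{lem-exp} applies to $H$. Call $v\in U_i$ \emph{changed} if $N_G(v)\ne N_H(v)$.

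\begin{lemma}\label{lem-sym}
There are numbers $\gamma(v)\ge0$ such that
\[ \bm x^TA(H)\bm x-\bm x^TA(G)\bm x=2\sum_{v\notin W}x_v\gamma(v). \]
If $v\in U_i$ is changed, then either $\gamma(v)\ge1/(12\sqrt n)$, or $\gamma(v)\ge x(N_i)-x(N)$ for some $N\in\cN_i\setminus\{N_i\}$.
\end{lemma}

\begin{proof}
For $v\in U_i$, put
\[ \gamma(v):=x(N_i)-x(N_G(v)\cap W)+\tfrac12x(M(v)\setminus W). \]
The graphs $G$ and $H$ agree on $W$, and each new edge outside $W$ is shared between its two ends. This gives the identity.

\textbf{Case 1.} The vertex $v$ is light. Take $(T,P)$ from Lemma \ref{lem-W}, and let $N$ be its trace. Then $N_G(v)\cap W=N\setminus M(v)$, so
\[ \gamma(v)\ge x(N_i)-x(N)+\tfrac12x(M(v)\setminus P)\ge0 . \]
If $M(v)\ne P$, then $\gamma(v)\ge1/(12\sqrt n)$. If $M(v)=P$ and $v$ is changed, then $N\ne N_i$.

\textbf{Case 2.} The vertex $v$ is heavy. We have $x(N_G(v)\cap W)\le x(W\setminus V_i)-x(M(v)\cap W)$. By \eqref{eq-large} and the choice of $N_i$,
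\[ \gamma(v)\ge x(N_i)-x(W\setminus V_i)+\tfrac12x(M(v))\ge\frac{-3(|X|+d_0)+d/12}{\sqrt n}=\frac1{\sqrt n}. \qedhere \]
\end{proof}

\section{Proofs of Theorems \ref{thm-main}--\ref{thm-delete}}\label{sec-main}

We begin with the stability theorem.

\begin{proof}[\bf Proof of Theorem \ref{thm-stab}]
Write $\sigma:=\sigma(F,k)$, and use Section \ref{sec-lem} with $h=\sigma+1$. Let $b\ge1$ be a bound on $|W|$ that depends only on $F$ and $k$. Put
\[ \eta:=\min\Big\{\frac1{100r^2},\ \frac1{(8rb)^2}\Big\}. \]
Let $\bm x$ be a Perron vector of $G$. It is moderate by Lemma \ref{lem-mod}. Let $\bN$ and $H$ be as in Lemma \ref{lem-sym}, and let $j(w)$ refer to the frame $K_\bN$. Lemmas \ref{lem-sym} and \ref{lem-exp}(a) give constants $c_1,C_1>0$ with
\begin{equation}\label{eq-chain}
\alpha n-\sigma-\frac tn\le\lambda(G)\le\bm x^TA(H)\bm x\le\lambda(H)\le\alpha n-\sigma(K_\bN)+\frac{C_1-c_1\Delta^2}n .
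\end{equation}
By Lemma \ref{lem-free}, $\sigma(K_\bN)\ge\sigma$. This proves the last assertion of the theorem. Costs are multiples of $\frac1{r(r-1)}$ and $t/n\le\eta$, so \eqref{eq-chain} also gives $\sigma(K_\bN)=\sigma$.

\begin{claim}\label{cl-entry}
For every $w\in W$, we have $\big|\sqrt n\,x_w-\frac{j(w)}{r-1}\big|\le4\sqrt\eta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl-entry}]
Let $\bm y$ be the Perron vector of $H$. By \eqref{eq-chain}, $\lambda(H)-\bm x^TA(H)\bm x\le2\eta$. By Lemma \ref{lem-exp}, the two largest eigenvalues of $H$ differ by at least $0.4n$. Expanding $\bm x$ in an eigenbasis gives $1-\langle\bm x,\bm y\rangle^2\le5\eta/n$. Since $0\le\langle\bm x,\bm y\rangle\le1$, we get $\|\bm x-\bm y\|^2\le10\eta/n$. Now apply Lemma \ref{lem-exp}(c).
\end{proof}

\begin{claim}\label{cl-gap}
For every $i$ and every $N\in\cN_i\setminus\{N_i\}$, we have $x(N_i)-x(N)\ge1/(2r\sqrt n)$.
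\end{claim}

\begin{proof}[Proof of Claim \ref{cl-gap}]
For $w\in W$, put $\theta_w:=\mathbf 1_N(w)-\mathbf 1_{N_i}(w)$. Replacing $N_i$ with $N$ in $\bN$ changes $j(w)$ to $j(w)+\theta_w$. By Lemma \ref{lem-free}, the new frame has cost at least $\sigma=\sigma(K_\bN)$. Thus $\sum_w(j(w)+\theta_w)^2\le\sum_wj(w)^2$, that is,
\[ 2\sum_wj(w)\theta_w\le-\sum_w\theta_w^2<0 . \]
By integrality, $\sum_wj(w)\theta_w\le-1$. Claim \ref{cl-entry} now yields
\[ \sqrt n\,\big(x(N)-x(N_i)\big)=\sqrt n\sum_w\theta_wx_w\le-\frac1{r-1}+4b\sqrt\eta\le-\frac1{2r}. \qedhere \]
\end{proof}

Let $s$ be the number of changed vertices. By Lemma \ref{lem-sym} and Claim \ref{cl-gap}, each of them has $\gamma(v)\ge1/(12r\sqrt n)$. Hence $\bm x^TA(H)\bm x\ge\lambda(G)+s/(36rn)$. Together with \eqref{eq-chain}, this gives
\begin{equation}\label{eq-s}
\frac s{36r}+c_1\Delta^2\le t+C_1 .
\end{equation}
In particular $s<n/(2r)$. So the set $R_i$ of unchanged vertices of $U_i$ has at least $f$ elements.

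Every vertex of $R_i$ has neighborhood $N_i\cup\bigcup_{j\ne i}U_j$ in $G$. Identifying each $R_i$ to a root therefore gives a frame $K$ with $G=K[|R_1|,\dots,|R_r|]$. We have $\chi(K)=\chi(G)\ge k$. All expansions of $K$ are $F$-free, because $G$ is $F$-free and $|R_i|\ge f$.

The changed vertices have $j(v)=r-1$ in $K$, so $\sigma(K)=\sigma(K_\bN)=\sigma$. Thus $K$ is optimal. Finally, $|V(K)|=|W|+s+r$ and $|R_i|=n/r+O(1+\Delta+s)$, and \eqref{eq-s} gives the required bounds.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
Expand a fixed optimal frame with classes as equal as possible. By Lemma \ref{lem-exp}(a), $\spex(n,F,k)\ge\alpha n-\sigma(F,k)-t_0/n$ for a constant $t_0\ge0$. Theorem \ref{thm-stab} with $t=t_0$ gives the matching upper bound.

It also shows that, for $n=rm+\rho$, every extremal graph has the form $K[m+a_1,\dots,m+a_r]$, where $(K,a_1,\dots,a_r)$ lies in a finite set independent of $m$. For each such tuple, the spectral radius is the largest eigenvalue of a quotient matrix whose entries are affine in $m$. It is therefore a semialgebraic function of $m$. Two such functions are eventually equal or eventually strictly ordered. So the set of maximizing tuples is the same for all large $m$.
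\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-allk}]
Take the disjoint union of $T_{n-N_F(k),r}$ and a smallest $F$-free graph with chromatic number at least $k$. It is $F$-free because $F$ is connected, and its spectral radius is at least $\alpha(n-N_F(k))-1$. This proves the upper bound.

For the lower bound, let $G$ be extremal and put $h:=\alpha n-\lambda(G)\ge0$. If $h>\varepsilon n/10$, then $h\ge\varepsilon N_F(k-r)/10$, since $n\ge N_F(k)$. Otherwise Lemma \ref{lem-part} applies. As $\chi(G[X])\ge k-r$, we get $4h/\varepsilon\ge|X|\ge N_F(k-r)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-delete}]
Apply Lemma \ref{lem-sym} to a Perron vector of $G$. Lemma \ref{lem-exp}(a) gives $\sigma(K_\bN)\le h+O(1/n)$. Since costs are discrete, $\sigma(\widehat K_\bN)=\sigma(K_\bN)\le h$ for large $n$. By Lemma \ref{lem-free}, the expansions of $\widehat K_\bN$ are $F$-free. So $\widehat K_\bN$ has at most $\frac{r(r-1)}{2r-3}h$ exceptional vertices, and deleting them makes $G$ $r$-partite.

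For sharpness, add $s$ internally disjoint paths of length $4$ between the ends of an edge $u_1u_2$. Join the resulting graph completely to a clique on $u_3,\dots,u_r$. This frame has cost $s\frac{2r-3}{r(r-1)}$, and its expansions are $K_{r+1}$-free. A large expansion contains $s$ disjoint copies of the $(r+1)$-chromatic join of $C_5$ and $K_{r-2}$. So $s$ deletions are needed.
\end{proof}

\section{Proofs of Theorems \ref{thm-three}--\ref{thm-thread}}\label{sec-edge}

The following formula is implicit in the work of Simonovits \cite{Sim74}. It also follows quickly from Section \ref{sec-lem}.

\begin{lemma}\label{lem-ex}
We have $\ex(n,F,k)=\alpha n^2/2-\tau(F,k)n+O(1)$.
\end{lemma}

\begin{proof}
The lower bound follows from Lemma \ref{lem-exp}(b). So every $G\in\EX(n,F,k)$ has $\lambda(G)\ge2e(G)/n\ge\alpha n-O(1)$. Lemma \ref{lem-sym} with the constant unit vector gives $e(G)\le e(H)$. Lemmas \ref{lem-exp}(b) and \ref{lem-free} complete the proof.
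\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-three}]
When $r=2$, both $\sigma(K)$ and $\tau(K)$ equal half the number of exceptional vertices. Hence $\tau(F,k)=\sigma(F,k)=g/2$.

Let $G\in\SPEX(n,F,k)$. By Theorem \ref{thm-main}, $G$ is an expansion of an optimal frame $K$ of bounded order. Its classes have sizes $a,b=n/2+O(1)$ with $a+b=n-g$. The $g$ exceptional vertices have no adjacent root, so their degrees are bounded. Lemmas \ref{lem-exp}(b) and \ref{lem-ex} give $e(G)\ge\ex(n,F,k)-O(1)$.

By Lemma \ref{lem-two}, $\lambda(G)^2=ab-2\mu(K)+O(1/n)$. The integer $ab-2\mu(K)$ is at most $\lfloor(n-g)^2/4\rfloor-2\mu$. This value is attained by a fixed optimal frame with $\mu$ missing pairs, expanded so that its classes are balanced. Since $G$ is extremal and $n$ is large, we must have $|a-b|\le1$ and $\mu(K)=\mu$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-book}]
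Put $p:=k-2$. A graph is $B_q$-free exactly when each edge lies in at most $q-1$ triangles. A large complete bipartite graph sharing one edge with $K_k$ has this property. It is an expansion of a frame with $p$ exceptional vertices and no missing pair. Every admissible frame has at least $k-2$ exceptional vertices. Thus $g=p$ and $\mu=0$.

Let $G\in\SPEX(n,B_q,k)$. By Theorem \ref{thm-three}, there is a set $Y$ of $p$ vertices with $G-Y=T_{n-p,2}$. Let $A$ and $B$ be the parts of $G-Y$. Since $\chi(G)\ge p+2$, the set $Y$ is a clique.

Some $a_0\in A$ is adjacent to all of $Y$. Otherwise, we could color $Y$ with $p$ colors, give $B$ one further color, and give each $a\in A$ the color of a non-neighbor in $Y$. For $y\in Y$, the edge $ya_0$ lies in $p-1+|N(y)\cap B|$ triangles. Hence $|N(y)\cap B|\le q-p$, and by symmetry $|N(y)\cap A|\le q-p$. It follows that
\begin{equation}\label{eq-book}
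e(G)\le\left\lfloor\frac{(n-p)^2}4\right\rfloor+\binom p2+2p(q-p).
\end{equation}

We now construct a graph with more edges. Start with $T_{n-p,2}$, with parts $A$ and $B$, and a disjoint clique $Y=\{y_1,\dots,y_p\}$. Choose distinct $a_0,a_1,a_2\in A$. Join $a_0$ to all of $Y$, join $a_1$ to $y_1,y_2$, and join $a_2$ to $y_3,\dots,y_p$. Give each $y_i$ another $q-p-1$ private neighbors in $A$. Do the same in $B$, with vertices $b_0,b_1,b_2$. Finally, delete the four edges $a_0b_1$, $a_0b_2$, $b_0a_1$ and $b_0a_2$.

Each $y\in Y$ has $q-p+1$ neighbors in each part. We count the triangles on each edge, up to the symmetry between $A$ and $B$.
\begin{itemize}
\item An edge $ya_0$ lies in $(p-1)+(q-p)=q-1$ triangles.
\item Any other edge $ya$ lies in at most $(p-2)+(q-p+1)=q-1$ triangles, as $p\ge3$.
\item An edge inside $Y$ lies in at most $(p-2)+4=k\le q-1$ triangles.
\item An edge between $A$ and $B$ lies in at most $p$ triangles.
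\end{itemize}
So the graph is $B_q$-free. It contains the $k$-clique $Y\cup\{a_0,b_0\}$, and its size exceeds the right side of \eqref{eq-book} by $2p-4=2k-8$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-thread}]
Let $Q$ be the given path, and let $F'$ be obtained from $F$ by deleting its inner vertices. Then $F$ is color-critical with $\chi(F)=3$, and $F'$ is connected. The ends of $Q$ lie on the same side of $F'$ if and only if $Q$ has odd length. Since $F$ is $2$-connected, non-bipartite and has more than $k$ vertices, $T_{n-k+1,2}\circ K_k$ is $F$-free for every $n$. Thus $g\le k-1$.

Let $G\in\SPEX(n,F,k)$, and let $Y$ be the set of $g$ vertices given by Theorem \ref{thm-three}. The bipartite graph $G-Y$ is $2$-connected. Let $B$ be the block of $G$ containing it.

Suppose that $B$ is not bipartite. We use \cite[Lemma 3.5]{ZLP}: if a $2$-connected non-bipartite graph contains a $2$-connected bipartite subgraph, then it has a path meeting that subgraph exactly in its two ends, whose length is odd if and only if these ends lie on the same side. In our case such a path has its inner vertices in $Y$, so its length is at most $k$. Extend it at both ends through root copies until it is as long as $Q$. The parity condition is preserved, and both ends are now root copies. So $F'$ can be embedded in these two ends and unused root copies. This gives a copy of $F$, a contradiction.

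Hence $B$ is bipartite, and another block has chromatic number at least $k$. That block has at most one vertex outside $Y$. So $g=k-1$, and the block is a copy of $K_k$ consisting of $Y$ and one vertex $v$ of $G-Y$. The frame of $T_{n-k+1,2}\circ K_k$ is therefore optimal, and $\mu=0$. Thus $G-Y=T_{n-k+1,2}$.

It remains to locate $v$. Let $a,b$ be the part sizes of $G-Y$, and let $d_v$ be the degree of $v$ in $G-Y$. Eliminating the other entries from the eigenvalue equations shows that $\lambda(G)$ is the root $\lambda>\sqrt{ab}$ of
\[ \frac{k-1}{\lambda(\lambda-k+2)}\Big(1+\frac{d_v}{\lambda^2-ab}\Big)=1 . \]
The left side decreases in $\lambda$ and increases in $d_v$. So $v$ lies in a smallest part.
\end{proof}

\section{Concluding remarks}

We have described the spectral extremal graphs for every color-critical graph and every chromatic number. The proofs of Theorems \ref{thm-main} and \ref{thm-stab} use only two facts about the condition $\chi(G)\ge k$. It passes from $G$ to any graph that receives a homomorphism from $G$, and some admissible frame exists. Both theorems therefore remain true for a lower bound on the fractional chromatic number, or for the condition of having no homomorphism to a fixed graph.

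Two points are left open. First, $\sigma(F,k)$ is a minimum over frames of unrestricted order, and our argument does not bound the order of a smallest optimal frame. So the lower bound on $n$ in Theorem \ref{thm-main} is not effective, and we do not know whether $\sigma(F,k)$ is computable from $F$ and $k$ in general. Second, Theorem \ref{thm-three} does not decide whether $\SPEX(n,F,k)\subseteq\EX(n,F,k)$ for all $k$ and large $n$ when $F$ is a triangle or a longer odd cycle.

\appendix
\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{lem-exp}}

\begin{proof}[\bf Proof of Lemma \ref{lem-exp}]
Let $s\le b$ be the number of non-roots. Put $N:=n-s$, $Q:=\sum_wj(w)^2$ and $\theta:=(1+\Delta)/n$.

The root copies span $\alpha N^2/2-\frac12\sum_i(n_i-N/r)^2$ edges, and each non-root $w$ has degree $j(w)n/r+O(1+\Delta)$. This proves (b).

The edges meeting non-roots form a graph of spectral radius $O(\sqrt n)$. The other edges form a complete $r$-partite graph, which has only one positive eigenvalue. By Weyl's inequalities, $\lambda:=\lambda(H)=\alpha n+O(\sqrt n)$, and the second largest eigenvalue is at most $O(\sqrt n)$.

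All entries of $\bm y$ are at most $\sqrt n/\lambda=O(n^{-1/2})$. Let $S_i$ be the sum of the entries at the copies of $u_i$, and put $S:=\sum_iS_i$. Since $\bm y$ is a unit vector, $S=\Omega(\sqrt n)$. Let $Z_i$ be the sum of the entries at the non-roots adjacent to $u_i$, so that $Z_i/S=O(1/n)$. With $p_i:=n_i/(\lambda+n_i)$, the eigenvalue equations at the root copies give $S_i=p_i(S+Z_i)$. Summing over $i$, we get
\begin{equation}\label{eq-sum}
1=\sum_ip_i+\sum_ip_i\frac{Z_i}S .
\end{equation}
Thus $\sum_ip_i=1+O(1/n)$. As $p_i-p_j=O(\Delta/n)$, both $p_i$ and $S_i/S$ equal $1/r+O(\theta)$. The eigenvalue equation at a non-root $w$ now gives
\begin{equation}\label{eq-yw}
y_w=\frac S\lambda\Big(\frac{j(w)}r+O(\theta)\Big).
\end{equation}
Since $\sum_iZ_i=\sum_wj(w)y_w$, the last sum in \eqref{eq-sum} equals $Q/(r^2\lambda)+O(\theta/n)$.

The function $z\mapsto z/(\lambda+z)$ has second derivative $-\Theta(n^{-2})$ for $z=\Theta(n)$. By Taylor's theorem,
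\[ \sum_ip_i=\frac N{\lambda+N/r}-\Theta(\Delta^2/n^2). \]
So \eqref{eq-sum} becomes
\[ \frac{\lambda-\alpha N}{\lambda+N/r}=\frac Q{r^2\lambda}-\Theta(\Delta^2/n^2)+O(\theta/n). \]
The right side is $O(1/n)$, so $\lambda=\alpha n+O(1)$. Multiplying by $\lambda+N/r=n+O(1)$ yields
\[ \lambda=\alpha n-\alpha s+\frac Q{r(r-1)}-\Theta(\Delta^2/n)+O(\theta). \]
This is (a), because $\sigma(K)=\alpha s-Q/(r(r-1))$.

Finally, every root copy has entry $S_i/n_i=(1+o(1))S/n$. Hence $S=(1+o(1))\sqrt n$, and \eqref{eq-yw} completes the proof of (c).
\end{proof}

\subsection{Proof of Lemma \ref{lem-two}}

\begin{proof}[\bf Proof of Lemma \ref{lem-two}]
Write $A(H)=A_0+E$, where $A_0$ is the adjacency matrix of the complete bipartite graph between the two classes, with the exceptional vertices isolated. The matrix $E$ has $O(1)$ non-zero entries, each equal to $\pm1$. Let $\bm z$ be the Perron vector of $A_0$. Then $\|E\bm z\|=O(n^{-1/2})$ and
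\[ \lambda_0:=\bm z^TA(H)\bm z=\sqrt{ab}-\frac{\mu(K)}{\sqrt{ab}} . \]
All other eigenvalues of $A_0$ are non-positive. So every unit vector $\bm v=c\bm z+\bm z'$ with $\bm z'\perp\bm z$ satisfies
\[ \bm v^TA(H)\bm v\le\lambda_0+O(n^{-1/2})\|\bm z'\|-\Omega(n)\|\bm z'\|^2\le\lambda_0+O(n^{-2}). \]
Thus $\lambda(H)=\lambda_0+O(n^{-2})$, and squaring proves the lemma.
\end{proof}

\end{document}
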